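\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of the exact recovery of Dirac ensembles from spherical harmonic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bendory, Dekel and Feuer proved that Total Variation minimization recovers a signed ensemble of Diracs on $\mathbb{S}^2$ from its spherical harmonic coefficients of degree at most $N$, if the Diracs are $\nu/N$ apart and $\nu$ is a large constant. We give a short, self-contained proof. An orthogonal projection yields Lagrange polynomials whose squares have sum at most $2$, and one algebraic formula turns them into dual polynomials. Hermite interpolation, kernel decay estimates and Hessian bounds are not needed. The proof works on every sphere $\Sd$ and for every $N\ge1$, with $\nu=8\sqrt{d(d+1)}$.
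\end{abstract}

\section{Introduction}

Point sources on a sphere arise in astronomy, acoustics and medical imaging. An instrument of limited resolution records only the first terms of their expansion in spherical harmonics, and one would like to find the positions and amplitudes from these terms by convex optimization (see \cite{BDF,BDF2} for applications and algorithms).

For $d\ge2$, let $\mathcal{H}_k$ be the space of real spherical harmonics of degree $k$ on $\Sd\subset\mathbb{R}^d$, so that $L_2(\Sd)=\oplus_{k\ge0}\mathcal{H}_k$. We write $V_N:=\oplus_{k=0}^N\mathcal{H}_k$, and $\mathcal{P}_N$ for the orthogonal projector onto $V_N$. We use only three textbook facts about these spaces \cite{AH,DX}.
\begin{itemize}
\item[(H1)] $V_N$ consists of the restrictions to $\Sd$ of all polynomials of degree at most $N$ on $\mathbb{R}^d$.
\item[(H2)] The Laplace--Beltrami operator acts on $\mathcal{H}_k$ as multiplication by $-\lambda_k$, where $\lambda_k:=k(k+d-2)$.
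\item[(H3)] (Funk--Hecke formula.) For $\phi\in C[-1,1]$, the integral operator with kernel $\phi(\xi\cdot\eta)$ acts on each $\mathcal{H}_k$ as a scalar. In particular, it maps each $V_N$ into itself.
\end{itemize}

The unknown signal is a Dirac ensemble
\begin{equation}\label{eq:signal}
f=\sum_{m=1}^s c_m\delta_{\xi_m},\qquad c_m\in\mathbb{R},
\end{equation}
on a set $\Xi=\{\xi_1,\dots,\xi_s\}$ of distinct points of $\Sd$. It belongs to the space $\mathcal{M}(\Sd)$ of finite signed Borel measures, which carries the Total Variation (TV) norm $\|g\|_{TV}:=|g|(\Sd)$. Thus $\|f\|_{TV}=\sum_m|c_m|$. Distances are geodesic: $\dist(\xi,\eta):=\arccos(\xi\cdot\eta)$.

\begin{definition}\label{def:sep}
The set $\Xi$ satisfies the separation condition with constant $\nu>0$ at degree $N$ if any two of its points are at distance at least $\nu/N$.
\end{definition}

By compactness, such a set is necessarily finite. We prove the following.

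\begin{theorem}\label{th:main}
Let $d\ge2$ and $N\ge1$, and let $f$ be as in \eqref{eq:signal}. Suppose that $\Xi$ satisfies the separation condition at degree $N$ with
\begin{equation}\label{eq:nu}
\nu=8\sqrt{d(d+1)}.
\end{equation}
Then $f$ is the only solution of the problem
\begin{equation}\label{eq:TV}
\min_{g\in\mathcal{M}(\Sd)}\|g\|_{TV}\quad\text{subject to}\quad \int Y\,dg=\int Y\,df\quad\text{for all }Y\in V_N.
\end{equation}
\end{theorem}

By linearity, it is equivalent to impose the constraints on any basis of $V_N$. The case $d=3$, where $\nu=16\sqrt3<28$, is therefore the main theorem of Bendory, Dekel and Feuer \cite{BDF}. They proved it for an unspecified $\nu$ and large $N$, and conjectured that it extends to higher dimensions.

Their proof follows Cand\`es and Fernandez-Granda \cite{CF}. It interpolates a sign pattern, with vanishing gradients, by a localized kernel and its derivatives. This requires decay estimates for derivatives up to order three, a count of the points in rings, the inversion of a block matrix, and separate bounds near $\Xi$ and away from it. The same scheme is carried out with explicit constants on $\mathbb{S}^2$ in \cite{FSV}, and for general kernels in \cite{PKP}. For \emph{non-negative} ensembles, Kunis, M\"oller and von der Ohe \cite{KMO} avoid the scheme in every dimension, by forming a sum of squares from an orthogonal projection. Their argument is the closest in spirit to ours, but it does not treat signed weights.

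We start instead from an inequality of Ingham's type \cite{Ing}. Such inequalities are known, and so is the idea of deriving them from a compactly supported function with small Dirichlet energy; see \cite{BKL} and, for the sphere, Marzo and Pridhnani \cite{MP}. We prove the version that we need. Squaring Lagrange functions to pass from an $\ell_2$ bound to an $\ell_1$ bound is also a known device, used in interpolation by bounded analytic functions \cite[Ch.~VII]{Gar}. The step that we believe to be new is formula \eqref{eq:q}, which converts a crude bound on Lagrange polynomials into the exact bound needed for recovery.

Section \ref{sec:dual} reduces the theorem to an interpolation problem. Section \ref{sec:loc} contains the two estimates of the proof, and Section \ref{sec:construct} uses them to solve the interpolation problem. Section \ref{sec:constant}, which is not part of the proof, shows that $\nu$ must grow linearly in $d$. We have not tried to optimize the factor $8$ in \eqref{eq:nu}.

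\section{The dual interpolation problem}\label{sec:dual}

We use a variant of the dual polynomial criterion of \cite{CF,DG}, with one polynomial for each point instead of one for each sign pattern. Below, $\delta_{m,i}$ is the Kronecker symbol.

\begin{theorem}\label{th:dual}
Suppose that $q_1,\dots,q_s\in V_N$ satisfy
\begin{align}
q_m(\xi_i)&=\delta_{m,i},\qquad 1\le m,i\le s,\label{eq:con1}\\
\sum_m|q_m(\xi)|&<1,\qquad \xi\in\Sd\setminus\Xi.\label{eq:con2}
\end{align}
Then every $f$ of the form \eqref{eq:signal} is the only solution of \eqref{eq:TV}.
\end{theorem}

\begin{proof}
The function $Q:=\sum_m|q_m|$ equals $1$ on $\Xi$ and is less than $1$ elsewhere. If $g$ satisfies the constraints, then $\int q_m\,dg=\int q_m\,df=c_m$, so
\[
\|f\|_{TV}=\sum_m\Big|\int q_m\,dg\Big|\le\int Q\,d|g|\le\|g\|_{TV}.
\]
Hence $f$ is a minimizer. If $g$ is also a minimizer, then $\int(1-Q)\,d|g|=0$, so $g$ is concentrated on $\Xi$. It follows that $g(\{\xi_m\})=\int q_m\,dg=c_m$ for each $m$, that is, $g=f$.
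\end{proof}

\section{Localization by tent functions}\label{sec:loc}

From here on, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the norm and inner product of $L_2(\Sd)$, and $\nabla$ is the gradient on the sphere. Fix $0<r\le\pi/2$. The tent function centered at $\xi$ is
\begin{equation}\label{eq:tent}
\psi_\xi(\eta):=\kappa\,\max\Big\{1-\frac{\dist(\xi,\eta)}{r},\,0\Big\},
\end{equation}
where $\kappa>0$ is chosen so that $\|\psi_\xi\|=1$. By rotation invariance, $\kappa$ does not depend on $\xi$. Thus $\psi_\xi(\eta)$ is a continuous function of $\xi\cdot\eta$. It is Lipschitz in $\eta$ and vanishes outside the open cap of radius $r$ about $\xi$.

\begin{lemma}\label{lem:tent}
For every $\xi\in\Sd$ we have $\|\nabla\psi_\xi\|^2\le d(d+1)/(2r^2)$.
\end{lemma}

\begin{proof}
A cap of radius $r$ has area $B(r):=|\mathbb{S}^{d-2}|\int_0^r\sin^{d-2}\theta\,d\theta$. For $0\le t\le1$, concavity gives $\sin(t\theta)\ge t\sin\theta$ on $[0,r]$, and so $B(tr)\ge t^{d-1}B(r)$. Integrating over level sets,
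\[
1=\|\psi_\xi\|^2=\kappa^2\int_0^1 2(1-t)B(tr)\,dt\ge\kappa^2B(r)\int_0^1 2(1-t)t^{d-1}\,dt=\frac{2\kappa^2B(r)}{d(d+1)}.
\]
Almost everywhere, $|\nabla\psi_\xi|$ equals $\kappa/r$ in the cap and $0$ outside it. Hence $\|\nabla\psi_\xi\|^2=\kappa^2B(r)/r^2$, and the claim follows.
\end{proof}

The second estimate is the standard bound on the high frequencies of a function in terms of its gradient.

\begin{lemma}\label{lem:tail}
If $F:\Sd\to\mathbb{R}$ is Lipschitz and $n\ge0$, then $\|F-\mathcal{P}_nF\|\le\|\nabla F\|/(n+1)$.
\end{lemma}

\begin{proof}
Let $\{Y_{k,j}\}_j$ be an orthonormal basis of $\mathcal{H}_k$. By (H2) and integration by parts, $\int\nabla G\cdot\nabla Y_{k,j}=\lambda_k\langle G,Y_{k,j}\rangle$ for every Lipschitz function $G$. The vector fields $\lambda_k^{-1/2}\nabla Y_{k,j}$, $k\ge1$, are therefore orthonormal, and the coefficients of $\nabla F$ with respect to them are $\lambda_k^{1/2}\langle F,Y_{k,j}\rangle$. Since $\lambda_k\ge k^2$, Bessel's inequality gives
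\[
\|\nabla F\|^2\ge\sum_{k>n}\sum_j\lambda_k\langle F,Y_{k,j}\rangle^2\ge(n+1)^2\|F-\mathcal{P}_nF\|^2.\qedhere
\]
\end{proof}

\section{Constructing the dual polynomials on $\Sd$}\label{sec:construct}

In view of Theorem \ref{th:dual}, the next proposition completes the proof of Theorem \ref{th:main}.

\begin{proposition}\label{prop:main}
Under the hypotheses of Theorem \ref{th:main}, there are $q_1,\dots,q_s\in V_N$ that satisfy \eqref{eq:con1} and \eqref{eq:con2}.
\end{proposition}

Put $n:=\lfloor(N-1)/4\rfloor$, so that
\begin{equation}\label{eq:n}
4n+1\le N\le4(n+1).
\end{equation}
The proposition is the combination of two lemmas.

\begin{lemma}\label{lem:lagrange}
Under the hypotheses of Theorem \ref{th:main}, there are $\ell_1,\dots,\ell_s\in V_n$ such that
\begin{equation}\label{eq:lagrange}
\ell_m(\xi_i)=\delta_{m,i}\qquad\text{and}\qquad S(\xi):=\sum_m\ell_m(\xi)^2\le2\quad\text{for all }\xi\in\Sd.
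\end{equation}
\end{lemma}

\begin{lemma}\label{lem:formula}
If $\ell_1,\dots,\ell_s\in V_n$ satisfy \eqref{eq:lagrange}, then the functions
\begin{equation}\label{eq:q}
q_m(\xi):=\frac{1+\xi\cdot\xi_m}{2}\;\ell_m(\xi)^2\,\big(2-S(\xi)\big)
\end{equation}
belong to $V_N$ and satisfy \eqref{eq:con1} and \eqref{eq:con2}.
\end{lemma}

\subsection{Proof of Lemma \ref{lem:lagrange}}

If $s=1$, take $\ell_1=1$. Otherwise the separation condition forces $\nu/N\le\pi$, and we may use the tents \eqref{eq:tent} with $r:=\nu/(2N)$. The open caps of radius $r$ about the points of $\Xi$ are disjoint. So for $a\in\mathbb{R}^s$, with Euclidean norm $|a|$, the function $F:=\sum_ma_m\psi_{\xi_m}$ satisfies
\[
\|F\|^2=|a|^2,\qquad\|\nabla F\|^2\le\frac{d(d+1)}{2r^2}\,|a|^2=\frac{N^2}{32}\,|a|^2\le\frac{(n+1)^2}{2}\,|a|^2,
\]
by Lemma \ref{lem:tent}, \eqref{eq:nu} and \eqref{eq:n}. Set $v_m:=\mathcal{P}_n\psi_{\xi_m}$. Lemma \ref{lem:tail} now yields the Ingham-type inequality
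\begin{equation}\label{eq:ingham}
\Big\|\sum_ma_mv_m\Big\|^2=\|F\|^2-\|F-\mathcal{P}_nF\|^2\ge\frac12|a|^2,\qquad a\in\mathbb{R}^s.
\end{equation}
In particular, $v_1,\dots,v_s$ form a basis of their span $W\subset V_n$. Let $w_1,\dots,w_s\in W$ be the dual basis, so that $\langle v_i,w_m\rangle=\delta_{m,i}$, and define
\[
\ell_m(\xi):=\langle\psi_\xi,w_m\rangle.
\]
Since $w_m\in V_n$, we have $\ell_m\in V_n$ by (H3), and also $\ell_m(\xi_i)=\langle\mathcal{P}_n\psi_{\xi_i},w_m\rangle=\delta_{m,i}$. Finally, the orthogonal projection of $\psi_\xi$ onto $W$ is $\sum_m\ell_m(\xi)v_m$, because this element of $W$ has the same inner product as $\psi_\xi$ with each $w_m$. By \eqref{eq:ingham},
\[
\frac12S(\xi)\le\Big\|\sum_m\ell_m(\xi)v_m\Big\|^2\le\|\psi_\xi\|^2=1,
\]
as required. \qed

\subsection{Proof of Lemma \ref{lem:formula}}

By (H1) and \eqref{eq:n}, $q_m\in V_{4n+1}\subset V_N$. At a point $\xi_i\in\Xi$ we have $S(\xi_i)=1$, and so $q_m(\xi_i)=\delta_{m,i}$. All three factors in \eqref{eq:q} are non-negative, and $S(2-S)=1-(1-S)^2\le1$. Therefore
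\[
\sum_m|q_m(\xi)|\le S(\xi)\big(2-S(\xi)\big)\max_m\frac{1+\xi\cdot\xi_m}{2}\le\max_m\frac{1+\xi\cdot\xi_m}{2},
\]
which is less than $1$ when $\xi\notin\Xi$. \qed

\medskip

This proves Theorem \ref{th:main}. No derivative had to be prescribed, because $t(2-t)$ is largest at $t=1$. The function $S(2-S)$ thus has a global maximum at every point of $\Xi$, whatever the gradient of $S$ is there.

For any signs $u_m$, the sum $q=\sum_mu_mq_m$ is a dual polynomial in the sense of \cite{BDF}: it satisfies $q(\xi_m)=u_m$, and $|q|<1$ off $\Xi$. Also, the proof of Theorem \ref{th:dual} applies unchanged to complex weights and complex measures, so Theorem \ref{th:main} holds for these as well.

\section{The separation constant}\label{sec:constant}

A standard dimension count shows that \eqref{eq:nu} is optimal up to an absolute factor.

\begin{proposition}
Fix $d\ge2$. If Theorem \ref{th:main} holds for all large $N$ with some constant $\nu>0$ in place of \eqref{eq:nu}, then $\nu\ge(d-1)/e$.
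\end{proposition}

\begin{proof}
Let $\Xi$ be a maximal set satisfying the separation condition, and let $s$ be its cardinality. The caps of radius $\nu/N$ about its points cover the sphere. We have
\[
B(\nu/N)\le\frac{|\mathbb{S}^{d-2}|}{d-1}\Big(\frac{\nu}{N}\Big)^{d-1},\qquad
|\Sd|\ge2|\mathbb{S}^{d-2}|\int_0^{\pi/2}\sin^{d-2}\theta\cos\theta\,d\theta=\frac{2|\mathbb{S}^{d-2}|}{d-1},
\]
and hence $s\ge2(N/\nu)^{d-1}$. On the other hand, $s\le\dim V_N$. Otherwise some non-zero ensemble on $\Xi$ would annihilate $V_N$, and the solution of \eqref{eq:TV} would be the zero measure. Since
\[
\dim V_N=\binom{N+d-1}{d-1}+\binom{N+d-2}{d-1}=\frac{(2+o(1))N^{d-1}}{(d-1)!}
\]
(see \cite{DX}), letting $N\to\infty$ gives $\nu^{d-1}\ge(d-1)!\ge\big((d-1)/e\big)^{d-1}$.
\end{proof}

\end{document}
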